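\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\diag}{diag}

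\begin{document}

\title[Intersection numbers and minimal classes]{Intersection numbers on abelian varieties and the geometry of minimal classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp lower bound for the number of solutions of a general integral linear system whose unknowns lie on nondegenerate subvarieties of a complex abelian variety. In particular, nondegenerate subvarieties whose codimensions $c_1,\dots,c_n$ add up to the dimension $g$ have intersection number at least $g!/(c_1!\cdots c_n!)$. The case $n=2$ is a theorem of Ran. For $n\geq 3$ we show that equality holds exactly when there is a principal polarization for which all the subvarieties have minimal class. We also prove sharp bounds for Hilbert--Kunz multiplicities and $F$-signatures on principally polarized abelian varieties of characteristic $p>0$.
\end{abstract}

\maketitle
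\tableofcontents

\section{Introduction}

A theta divisor $\Theta$ on an abelian variety $A$ of dimension $g$ is extremal in two ways. Globally, $\Theta^g=g!$ is the least top self-intersection that an ample divisor can have. Locally, divisors in $|m\Theta|$ have mild singularities. The local statement comes from generic vanishing and is due to Koll\'ar and Ein--Lazarsfeld over $\bC$ \cite{Kol95,EL97}, and to Hacon, Watson and Hacon--Patakfalvi in positive characteristic \cite{Hac11,HP20}. This article is about what becomes of these two properties in higher codimension.

The role of $\Theta$ is then played by the \emph{minimal classes} $\theta^c/c!$, where $\theta=[\Theta]$. They are represented by the loci $W_{g-c}$ in a Jacobian, and by the Fano surface in the intermediate Jacobian of a cubic threefold. Debarre conjectured that there are no other examples with $2\leq c\leq g-1$ on indecomposable principally polarized abelian varieties \cite{Deb95}, and Pareschi and Popa related this to generic vanishing \cite{PP08}. See \cite{HJ26,MP26} for recent progress on the generic vanishing side, and \cite{ES26} for the algebraic multiples of minimal classes on very general abelian varieties. Our main result says that minimal classes minimize every intersection number formed from the group law, and that they are characterized by this property.

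\subsection{Lower bounds for intersection numbers}

\subsubsection{Background}
Let $A$ be a complex abelian variety of dimension $g$. Following Ran \cite{Ran81}, an effective $d$-cycle $Z$ on $A$ is \emph{nondegenerate} if no non-zero holomorphic $d$-form on $A$ restricts to zero on the smooth loci of all the components of $Z$. Examples are generating curves, ample divisors, and all effective cycles whose class is a positive multiple of a power of an ample class. In particular, every subvariety of a very general polarized abelian variety is nondegenerate.

Using traces of holomorphic forms, Ran proved that nondegenerate subvarieties $X$ and $Y$ of dimensions $d$ and $g-d$ satisfy
\begin{equation}\label{eq:Ran}
X\cdot Y\geq \binom{g}{d};
\end{equation}
see \cite{Ran81} and \cite{Deb95}. Schreieder proved a similar bound for the addition map onto an ample divisor with rational singularities \cite{Sch17}. The trace argument compares two factors, and iterating it loses too much. For three nondegenerate surfaces in an abelian sixfold it shows that $X_1\times X_2\times X_3\to A$ has degree at least $15$, since it gives no control on the degree of $X_2\times X_3\to X_2+X_3$. We will see that the optimal bound is $90$.

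\subsubsection{Statement of the results}
An $r\times n$ integer matrix $M$ defines a homomorphism $\mu_M:A^n\to A^r$. If $Z_1,\dots,Z_n$ are cycles of dimensions $d_1,\dots,d_n$ with $\sum d_i=rg$, define the integer $\deg_M(Z_1,\dots,Z_n)$ by
\[
\mu_{M,*}[Z_1\times\dots\times Z_n]=\deg_M(Z_1,\dots,Z_n)\,[A^r].
\]
For subvarieties, this is the number of solutions $x_i\in Z_i$ of the system $Mx=b$ with $b$ general. Put
\[
c_M(d_1,\dots,d_n):=\text{the coefficient of }t_1^{d_1}\cdots t_n^{d_n}\text{ in }\det\big(M\diag(t_1,\dots,t_n)M^{T}\big)^g .
\]
This number does not depend on $A$, except through $g$.

\begin{theorem}\label{thm:main}
Let $Z_1,\dots,Z_n$ be nondegenerate effective cycles on a complex abelian variety $A$ of dimension $g$, of dimensions $d_1,\dots,d_n$ with $\sum d_i=rg$. Then, for every $r\times n$ integer matrix $M$,
\[
\deg_M(Z_1,\dots,Z_n)\geq c_M(d_1,\dots,d_n).
\]
Equality holds if all the $Z_i$ have minimal class for one principal polarization of $A$.
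\end{theorem}

No polarization appears in the inequality. It is sharp for all $M$ and all $d_i$, as the loci $W_{d_i}$ in a Jacobian show. The two basic special cases are the following.

\begin{corollary}\label{cor:multinomial}
Let $Z_1,\dots,Z_n$ be nondegenerate effective cycles on $A$, of dimensions $d_i$ and codimensions $c_i$.
\begin{enumerate}
\item {\scshape addition:} if $\sum d_i=g$, then the addition map $Z_1\times\dots\times Z_n\to A$ has degree at least $g!/(d_1!\cdots d_n!)$.
\item {\scshape intersection:} if $\sum c_i=g$, then $Z_1\cdots Z_n\geq g!/(c_1!\cdots c_n!)$.
\end{enumerate}
\end{corollary}

For $n=2$ this is \eqref{eq:Ran}, with a new proof. For $g$ equal ample divisors it is the Riemann--Roch bound $L^g\geq g!$. In the latter case equality means that $L$ is principal, and this phenomenon turns out to be general.

\begin{theorem}\label{thm:equality}
Assume that $n\geq 3$, and that all $d_i$ are positive in point (1), respectively all $c_i$ are positive in point (2), of Corollary \ref{cor:multinomial}. Then equality holds if and only if $A$ has a principal polarization $\theta$ such that $[Z_i]=\theta^{c_i}/c_i!$ for every $i$.
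\end{theorem}

Combining this with the theorems of Matsusaka and Debarre, one obtains a characterization of Jacobians in which the polarization is part of the conclusion.

\begin{corollary}\label{cor:Jacobian}
Let $X_1,\dots,X_n\subset A$ be $n\geq3$ nondegenerate irreducible subvarieties of positive dimensions $d_i$, with $\sum d_i=g$ and $d_1=1$. If $X_1\times\dots\times X_n\to A$ has degree $g!/(d_1!\cdots d_n!)$, then $X_1$ is a smooth curve, $A$ is its Jacobian, and each $X_i$ is a translate of $\pm W_{d_i}(X_1)$.
\end{corollary}

\begin{remark}
Nondegeneracy cannot be dropped: the factors of a product $A_1\times\dots\times A_n$ have addition map of degree one.
\end{remark}

\subsubsection{The method}
Integration over a $d$-cycle $Z$ defines a semi-positive Hermitian form on $H^{d,0}(A)$. Its determinant $\disc(Z)$ has a canonical normalization, and the proof has two steps. First, $\disc(Z)$ is a totally positive algebraic integer when $Z$ is nondegenerate. Second, $\deg_M$ is bounded below by $c_M$ times a weighted geometric mean of the discriminants. Since $\deg_M$ does not change when $A$ is conjugated by an automorphism of $\bC$, one may work on a conjugate where this mean is at least $1$.

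For curves and divisors, the first step amounts to the integrality of $\chi(L)$ for an ample line bundle $L$. Its combination with the inequality of arithmetic and geometric means is classical; see for instance \cite{Deb94}. The fact that a correspondence acts on holomorphic forms with algebraic integer eigenvalues is also well known, and is used for example in \cite{LM24}. The second step rests on the spectral form of Jensen's inequality, known as the Peierls--Bogoliubov inequality. The resulting bound is an analog of the van der Waerden inequality for mixed discriminants \cite{Gur06}.

\subsection{Upper bounds for singularities in characteristic $p>0$}
Hacon proved that $(A,D)$ is strongly $F$-regular when $D\equiv t\Theta$ and $t<1$ \cite{Hac11}; see \cite{HP20} for the boundary case $t=1$. The next statement makes Hacon's theorem quantitative and gives a version for subschemes of any dimension. It is independent of the previous results, and much easier.

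\begin{theorem}\label{thm:char_p}
Let $(A,\Theta)$ be a principally polarized abelian variety of dimension $g$ over an algebraically closed field of characteristic $p>0$, and let $x\in A$ be a closed point.
\begin{enumerate}
\item {\scshape Hilbert--Kunz multiplicity:} if $X\subseteq A$ is a closed subscheme of pure dimension $d$ containing $x$, then $e_{HK}(\sO_{X,x})\leq (\Theta^d\cdot X)/d!$.
\item {\scshape $F$-signature:} if $D$ is an effective $\bQ$-divisor such that $\Theta-D$ is ample, then $s(\sO_{A,x},D)\geq(\Theta-D)^g/g!$.
\end{enumerate}
Both bounds are attained on products of elliptic curves.
\end{theorem}

\subsection{What is not proved}
Theorems \ref{thm:main} and \ref{thm:equality} identify the extremal cohomology classes, but they do not classify the subvarieties representing them. They therefore fall short of Debarre's conjecture. Their proof uses the positivity of integrals of holomorphic forms, and we do not know whether they hold in positive characteristic. We also do not address the questions of \cite{HP20} on the rationality of strongly $F$-regular singularities.

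\subsection{Structure of the article}
\begin{itemize}
\item Section \ref{sec:prelim} fixes the notation and defines the discriminant.
\item Section \ref{sec:disc} shows that discriminants are totally positive algebraic integers.
\item Section \ref{sec:main} contains the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:multinomial}.
\item Section \ref{sec:equality} contains the proofs of Theorem \ref{thm:equality} and Corollary \ref{cor:Jacobian}.
\item Section \ref{sec:char_p} contains the proof of Theorem \ref{thm:char_p}.
\end{itemize}

\section{Preliminaries and notation}\label{sec:prelim}

\emph{Except in Section \ref{sec:char_p}, the base field is $\bC$.} We use the following notation.
\begin{itemize}
\item $A$ is an abelian variety of dimension $g$, and $W:=H^{1,0}(A)$. Thus $H^*(A,\bC)=\bigwedge^*H^1(A,\bC)$ and $H^{d,0}(A)=\bigwedge^dW$.
\item $[g]:=\{1,\dots,g\}$. Given classes $f_1,\dots,f_g$ and a subset $I\subseteq[g]$, we write $f_I$ for the product of the $f_j$ with $j\in I$, taken in increasing order.
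\item For $\sigma\in\Aut(\bC)$, the base changes of $A$ and of a cycle $Z$ by $\sigma$ are $A^\sigma$ and $Z^\sigma$.
\end{itemize}

\begin{definition}
A \emph{frame} is a basis $f_1,\dots,f_g,h_1,\dots,h_g$ of $H^1(A,\bC)$ such that $f_1,\dots,f_g$ is a basis of $W$ and
\[
\int_A f_1\wedge h_1\wedge\dots\wedge f_g\wedge h_g=1 .
\]
The \emph{discriminant} of a $d$-cycle $Z$ is the determinant
\begin{equation}\label{eq:disc}
\disc(Z):=\det\Big((-1)^{d(d-1)/2}\int_Z f_I\wedge h_J\Big)_{|I|=|J|=d}.
\end{equation}
\end{definition}

It is important that the $h_j$ are not required to be of type $(0,1)$.

\begin{lemma}
The number $\disc(Z)$ does not depend on the frame.
\end{lemma}

\begin{proof}
A class of type $(a,b)$ with $a>d$ integrates to zero on $Z$. Hence the matrix in \eqref{eq:disc} depends only on the classes of the $h_j$ modulo $W$. Two frames differ by matrices $u,v\in\GL_g(\bC)$, acting on the $f_j$ and on the $h_j$ modulo $W$ respectively, and the normalization gives $\det u\cdot\det v=1$. The matrix in \eqref{eq:disc} gets multiplied by $\bigwedge^du$ on one side and by the transpose of $\bigwedge^dv$ on the other. So its determinant gets multiplied by a power of $\det u\cdot\det v$.
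\end{proof}

\begin{notation}\label{not:Hermitian}
Choose a basis $f_1,\dots,f_g$ of $W$ such that the classes $h_j:=\sqrt{-1}\,\overline{f_j}$ complete it to a frame. Any basis has this property after multiplication by a positive real number. Give $\bigwedge^dW$ the Hermitian product $\langle\ ,\ \rangle$ for which the $f_I$ are orthonormal. For an effective $d$-cycle $Z$, define $H_Z\in\End(\bigwedge^dW)$ by
\[
\langle H_Z\alpha,\beta\rangle=\big(\sqrt{-1}\big)^{d^2}\int_Z\alpha\wedge\overline\beta .
\]
\end{notation}

\begin{lemma}\label{lem:H}
In the situation of Notation \ref{not:Hermitian}:
\begin{enumerate}
\item $H_Z$ is Hermitian and semi-positive, and $\det H_Z=\disc(Z)$.
\item $Z$ is nondegenerate if and only if $\disc(Z)>0$.
\item $H_Z$ determines the cohomology class of $Z$.
\item Let $\kappa=\sqrt{-1}\sum_j\varphi_j\wedge\overline{\varphi_j}$ for a basis $\varphi_1,\dots,\varphi_g$ of $W$, and let $c=g-d$. For $|I|=|J|=d$,
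\[
\big(\sqrt{-1}\big)^{d^2}\int_A\frac{\kappa^c}{c!}\wedge\varphi_I\wedge\overline{\varphi_J}=\delta_{IJ}\int_A\frac{\kappa^g}{g!}.
\]
\item If $[Z]=m\,L^c/c!$ for an ample class $L$, then $\disc(Z)^{1/\binom gd}=m\,\chi(L)^{c/g}$. Moreover the basis $f_j$ can be chosen, depending only on $L$, so that $H_Z$ is this scalar.
\end{enumerate}
\end{lemma}

\begin{proof}
Points (1) and (2) follow from the identity $(-1)^{d(d-1)/2}(\sqrt{-1})^d=(\sqrt{-1})^{d^2}$ and the positivity of $(\sqrt{-1})^{d^2}\alpha\wedge\overline\alpha$ on a complex manifold of dimension $d$. Point (3) is Poincar\'e duality, because $[Z]$ has type $(c,c)$ and $H^{d,d}(A)=\bigwedge^dW\otimes\bigwedge^d\overline W$. Point (4) follows by expanding $\kappa^c$. For (5), write $\chi(L)^{-1/g}L=\sqrt{-1}\sum_jf_j\wedge\overline{f_j}$. This basis is as in Notation \ref{not:Hermitian} since $L^g=g!\,\chi(L)$, and (4) applies.
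\end{proof}

\section{The discriminant of a cycle}\label{sec:disc}

The two lemmas of this section compute the discriminant in two further kinds of frame.

\begin{lemma}\label{lem:integral}
For every cycle $Z$ with integer coefficients, $\disc(Z)$ is an algebraic integer.
\end{lemma}

\begin{proof}
The ring of algebraic integers is the integral closure of $\bZ$ in $\bC$, hence the intersection of all the valuation rings $R$ of the field $\bC$. Fix such an $R$. Put
\[
\Lambda:=H^1(A,\bZ)\otimes R\subset H^1(A,\bC),\qquad F:=\Lambda\cap W .
\]
A finitely generated torsion-free module over a valuation ring is free. So $\Lambda/F$ is free, and $F$ is a direct summand of $\Lambda$, free of rank $g$. Choose a basis $f_1,\dots,f_g$ of $F$ and complete it by $h_1,\dots,h_g$ to a basis of $\Lambda$. The product of these $2g$ classes generates $H^{2g}(A,\bZ)\otimes R$, so its integral is a unit of $R$. After multiplying $h_1$ by a unit we have a frame. In this frame every entry of the matrix in \eqref{eq:disc} lies in $R$, because $Z$ has an integral homology class. Hence $\disc(Z)\in R$.
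\end{proof}

\begin{lemma}\label{lem:conjugate}
For every $\sigma\in\Aut(\bC)$ we have $\disc(Z^\sigma)=\sigma(\disc(Z))$.
\end{lemma}

\begin{proof}
We use algebraic de Rham cohomology, for which we refer to \cite[\S1]{Del82}. Base change gives a $\sigma$-linear ring isomorphism $H^*_{dR}(A)\to H^*_{dR}(A^\sigma)$, which sends $W$ onto $H^{1,0}(A^\sigma)$. For a $d$-cycle $Y$ on $A$, the functional
\[
\tr_Y:=(2\pi\sqrt{-1})^{-d}\int_Y
\]
on $H^{2d}_{dR}(A)$ is defined algebraically, through the trace maps of resolutions of the components of $Y$. Hence $\tr_{Y^\sigma}(\gamma^\sigma)=\sigma(\tr_Y\gamma)$ for all $\gamma$.

Put $h_j':=2\pi\sqrt{-1}\,h_j$. The normalization of a frame then reads $\tr_A(f_1\wedge h_1'\wedge\dots\wedge f_g\wedge h_g')=1$, and $\int_Zf_I\wedge h_J=\tr_Z(f_I\wedge h'_J)$. So the classes $f_j^\sigma$ and $(2\pi\sqrt{-1})^{-1}(h_j')^\sigma$ form a frame of $A^\sigma$. The matrix of $Z^\sigma$ in this frame is obtained by applying $\sigma$ to the matrix of $Z$.
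\end{proof}

\begin{proposition}\label{prop:totally_positive}
If $Z$ is a nondegenerate effective cycle, then so is every $Z^\sigma$, and $\disc(Z)$ is a totally positive algebraic integer.
\end{proposition}

\begin{proof}
The cycle $Z^\sigma$ is effective, and its discriminant $\sigma(\disc(Z))$ is non-zero. By Lemma \ref{lem:H} this number is positive and $Z^\sigma$ is nondegenerate. Every Galois conjugate of the algebraic integer $\disc(Z)$ is of the form $\sigma(\disc(Z))$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{notation}\label{not:w}
Keep Notation \ref{not:Hermitian} and the hypotheses of Theorem \ref{thm:main}. Put
\[
E_i:=\bigwedge\nolimits^{d_i}W,\qquad N_i:=\dim E_i=\binom g{d_i},\qquad H_i:=H_{Z_i}.
\]
Give $E_1\otimes\dots\otimes E_n$ the product Hermitian structure. For $D\in\End(E_i)$, let $D^{[i]}$ be the operator acting by $D$ on the $i$-th factor and by the identity on the others.

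Let $f_j^{(a)}$ be the pullback of $f_j$ from the $a$-th factor of a power of $A$. Consider the holomorphic volume form
\[
\Omega:=\bigwedge_{j=1}^g\big(f_j^{(1)}\wedge\dots\wedge f_j^{(r)}\big)
\]
on $A^r$. Let $w\in E_1\otimes\dots\otimes E_n$ be the K\"unneth component of $\mu_M^*\Omega$ of multidegree $(d_1,\dots,d_n)$.
\end{notation}

\begin{lemma}\label{lem:w}
In the situation of Notation \ref{not:w}:
\begin{enumerate}
\item $\deg_M(Z_1,\dots,Z_n)=\langle(H_1\otimes\dots\otimes H_n)w,w\rangle$.
\item $\|w\|^2=c_M(d_1,\dots,d_n)$.
\item Every $u\in\GL(W)$ acts on $w$ by the scalar $(\det u)^r$.
\item $\langle D^{[i]}w,w\rangle=\|w\|^2\,\tr(D)/N_i$ for every $D\in\End(E_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The normalization of the $f_j$ gives $(\sqrt{-1})^{(rg)^2}\int_{A^r}\Omega\wedge\overline\Omega=1$. Therefore
\[
\deg_M(Z_1,\dots,Z_n)=\big(\sqrt{-1}\big)^{(rg)^2}\int_{Z_1\times\dots\times Z_n}\mu_M^*\Omega\wedge\overline{\mu_M^*\Omega}.
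\]
Any K\"unneth component of $\mu_M^*\Omega$ other than $w$ has degree larger than $d_i$ on some factor, so it vanishes on $Z_1\times\dots\times Z_n$. Now apply Fubini's theorem. Reordering the forms produces the sign $(-1)^{\sum_{i<j}d_id_j}$, which is exactly the ratio of $(\sqrt{-1})^{(\sum d_i)^2}$ and $\prod_i(\sqrt{-1})^{d_i^2}$.

(2) For an $r$-element subset $S\subseteq\{1,\dots,n\}$, let $M_S$ be the corresponding square submatrix. Then
\[
\mu_M^*\big(f_j^{(1)}\wedge\dots\wedge f_j^{(r)}\big)=\sum_S\det(M_S)\bigwedge_{i\in S}f_j^{(i)}.
\]
It follows that
\begin{equation}\label{eq:w}
w=\sum_{(S_1,\dots,S_g)}\pm\Big(\prod_{j=1}^g\det M_{S_j}\Big)\,f_{I_1}\otimes\dots\otimes f_{I_n},\qquad I_i:=\{\,j\mid i\in S_j\,\},
\end{equation}
where the sum runs over the tuples with $|I_i|=d_i$ for all $i$. Distinct tuples give distinct members of an orthonormal basis. Hence $\|w\|^2$ is the coefficient of $\prod_it_i^{d_i}$ in
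\[
\Big(\sum_S\det(M_S)^2\prod_{i\in S}t_i\Big)^g .
\]
By the Cauchy--Binet formula this is $c_M(d_1,\dots,d_n)$.

(3) On holomorphic one-forms, $\mu_M^*$ is the map $\mathrm{id}\otimes M^T:W\otimes\bC^r\to W\otimes\bC^n$, which is $\GL(W)$-equivariant. The K\"unneth decomposition is equivariant as well, and $u$ multiplies $\Omega$ by $(\det u)^r$.

(4) By (3), the linear functional $D\mapsto\langle D^{[i]}w,w\rangle$ is invariant under conjugation by $\SU(W)$. The representation $E_i$ of $\SU(W)$ is irreducible, so by Schur's lemma this functional is a multiple of the trace. Taking $D=\mathrm{id}$ gives the constant.
\end{proof}

\begin{proposition}\label{prop:mean}
In the situation of Notation \ref{not:w},
\[
\deg_M(Z_1,\dots,Z_n)\ \geq\ c_M(d_1,\dots,d_n)\prod_{i=1}^n\disc(Z_i)^{1/N_i}.
\]
If $w\neq0$ and equality holds, then $w$ is an eigenvector of $\sum_i(\log H_i)^{[i]}$.
\end{proposition}

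\begin{proof}
We may assume that $w\neq 0$. The $H_i$ are positive definite, so $K:=\sum_i(\log H_i)^{[i]}$ is a Hermitian operator with $e^K=H_1\otimes\dots\otimes H_n$. Expand the unit vector $v:=w/\|w\|$ in an orthonormal eigenbasis of $K$. The strict convexity of the exponential gives
\[
\langle e^Kv,v\rangle\geq\exp\langle Kv,v\rangle,
\]
with equality only if $v$ is an eigenvector of $K$. By Lemma \ref{lem:w}(4),
\[
\langle Kv,v\rangle=\sum_i\frac{\tr\log H_i}{N_i}=\sum_i\frac{\log\disc(Z_i)}{N_i}.
\]
Points (1) and (2) of Lemma \ref{lem:w} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $N:=N_1\cdots N_n$ and
\[
\beta:=\prod_{i=1}^n\disc(Z_i)^{N/N_i}.
\]
By Proposition \ref{prop:totally_positive}, $\beta$ is a totally positive algebraic integer. The integer $\deg_M$ is defined algebraically, so it does not change when $A$ and the $Z_i$ are replaced by their conjugates. Apply Proposition \ref{prop:mean} on $A^\sigma$ and use Lemma \ref{lem:conjugate}. We obtain
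\begin{equation}\label{eq:all_conjugates}
\deg_M(Z_1,\dots,Z_n)\geq c_M(d_1,\dots,d_n)\,\sigma(\beta)^{1/N}\qquad\text{for all }\sigma\in\Aut(\bC).
\end{equation}
The product of the Galois conjugates of $\beta$ is a positive integer, so one of them is at least $1$. This proves the inequality.

If all the $Z_i$ have minimal class for one principal polarization, then by Lemma \ref{lem:H}(5) we may choose the basis $f_j$ so that every $H_i$ is the identity. Equality then follows from points (1) and (2) of Lemma \ref{lem:w}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:multinomial}]
For (1), take $M=(1,\dots,1)$. Then $\det(M\diag(t)M^T)=\sum_it_i$.

For (2), we may assume $n\geq2$. Take $r=n-1$ and
\[
\mu_M(x_1,\dots,x_n)=(x_1-x_n,\dots,x_{n-1}-x_n).
\]
The kernel of $\mu_M$ is the small diagonal, so $\deg_M(Z_1,\dots,Z_n)=Z_1\cdots Z_n$. All maximal minors of $M$ are $\pm1$, hence
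\[
\det\big(M\diag(t)M^T\big)=\sum_i\prod_{j\neq i}t_j .
\]
The coefficient of $\prod_it_i^{g-c_i}$ in the $g$-th power of this polynomial is $g!/(c_1!\cdots c_n!)$.
\end{proof}

\section{The case of equality}\label{sec:equality}

\begin{notation}\label{not:equality}
In this section $n\geq3$, and $M$ is one of the two matrices in the proof of Corollary \ref{cor:multinomial}. For $I\subseteq[g]$, put $I^\circ:=I$ in the case of addition and $I^\circ:=[g]\setminus I$ in the case of intersection. Accordingly, put $e_i:=d_i$, respectively $e_i:=c_i$. We assume that all $e_i\geq1$. Since $\sum e_i=g$, we have $1\leq d_i\leq g-1$. Formula \eqref{eq:w} becomes
\begin{equation}\label{eq:partitions}
w=\sum\pm f_{I_1}\otimes\dots\otimes f_{I_n},
\end{equation}
where the sum runs over the tuples for which $(I_1^\circ,\dots,I_n^\circ)$ is an ordered partition of $[g]$ with parts of sizes $e_1,\dots,e_n$.

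For $D\in\End(W)$, let $D_{(d)}$ be its action on $\bigwedge^dW$ as a derivation.
\end{notation}

The hypothesis $n\geq 3$ is needed for the following rigidity statement.

\begin{lemma}\label{lem:stabilizer}
In the situation of Notation \ref{not:equality}, let $D_i\in\End(E_i)$ be such that $w$ is an eigenvector of $\sum_iD_i^{[i]}$. Then there are a traceless $D\in\End(W)$ and scalars $\lambda_i$ with $D_i=D_{(d_i)}+\lambda_i$ for all $i$.
\end{lemma}

\begin{proof}
Let $\fs\subseteq\bigoplus_i\End(E_i)$ be the space of tuples satisfying the hypothesis, and let $\fs_0$ be the space of tuples of the form in the conclusion. By Lemma \ref{lem:w}(3), we have $\fs_0\subseteq\fs$, and both spaces are stable under conjugation by $\GL(W)$.

\smallskip
\noindent\fbox{\scshape Step 1.} \emph{It suffices to treat tuples of diagonal operators.}

The center of $\GL(W)$ acts trivially on $\fs/\fs_0$. So the weights of this representation lie in the root lattice, and if it is non-zero then it has a non-zero vector of weight zero. Such a vector lifts to a vector of weight zero in $\fs$. The weights of each $E_i$ are distinct, so in this lift each $D_i$ is diagonal in the basis $f_I$. It is therefore enough to show that every diagonal tuple in $\fs$ belongs to $\fs_0$.

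Write $D_if_I=u_i(I^\circ)f_I$, where $u_i$ is a function on the subsets of $[g]$ of size $e_i$. By \eqref{eq:partitions}, the hypothesis says that
\begin{equation}\label{eq:constant}
u_1(J_1)+\dots+u_n(J_n)\text{ is the same for all ordered partitions }(J_1,\dots,J_n).
\end{equation}

\smallskip
\noindent\fbox{\scshape Step 2.} \emph{There are numbers $x_1,\dots,x_g$ such that each $u_i(J)-\sum_{a\in J}x_a$ is independent of $J$.}

Fix distinct $a,b\in[g]$. For $S\subseteq[g]\setminus\{a,b\}$ of size $e_i-1$, put
\[
\gamma_i(S):=u_i(S\cup\{a\})-u_i(S\cup\{b\}).
\]
Let $j\neq i$, and let $T\subseteq[g]\setminus\{a,b\}$ be of size $e_j-1$ and disjoint from $S$. Take a partition with $J_i=S\cup\{a\}$ and $J_j=T\cup\{b\}$, and exchange $a$ and $b$. Then \eqref{eq:constant} gives
\[
\gamma_i(S)=\gamma_j(T).
\]
Since $n\geq3$, we have $e_i+e_j\leq g-1$. If $S'$ is obtained from $S$ by replacing one element, then $[g]\setminus(S\cup S'\cup\{a,b\})$ has $g-2-e_i\geq e_j-1$ elements. So one $T$ serves for both $S$ and $S'$, and $\gamma_i(S)=\gamma_i(S')$. Any two subsets of the same size are connected by such replacements. Hence $\gamma_i(S)$ is a number $\gamma(a,b)$, independent of $S$ and of $i$.

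For distinct $a,b,c$ we can choose $S$ avoiding all three, because $e_i-1\leq g-3$. This gives $\gamma(a,b)+\gamma(b,c)=\gamma(a,c)$. Also $\gamma(b,a)=-\gamma(a,b)$, so $\gamma(a,b)=x_a-x_b$ for suitable numbers $x_a$. Thus $u_i(J)-\sum_{a\in J}x_a$ does not change when one element of $J$ is replaced, and it is constant.

\smallskip
\noindent\fbox{\scshape Step 3.} \emph{Conclusion.}

Take $D=\diag(x_1,\dots,x_g)$ in the case of addition and $D=-\diag(x_1,\dots,x_g)$ in the case of intersection. By Step 2, each $D_i-D_{(d_i)}$ is a scalar. Subtracting a scalar from $D$ makes it traceless.
\end{proof}

\begin{lemma}\label{lem:rational}
Let $\kappa\in H^2(A,\mathbb R)$ be a K\"ahler class and let $1\leq c\leq g-1$. If $\kappa^c$ is a real multiple of a rational class, then so is $\kappa$.
\end{lemma}

\begin{proof}
Let $\mathfrak g\subseteq\End(H^1(A,\mathbb R))$ be the Lie algebra of the endomorphisms that preserve the line $\mathbb R\kappa^c$, when acting as derivations. It is defined over $\bQ$, because this line is.

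If $D(\kappa^c)=\lambda\kappa^c$, then $\kappa^{c-1}\wedge(cD\kappa-\lambda\kappa)=0$. Since $c-1\leq g-2$, multiplication by $\kappa^{c-1}$ is injective on $H^2$ by the hard Lefschetz theorem. So $D\kappa\in\mathbb R\kappa$. Hence $\mathfrak g=\mathfrak{gsp}(\kappa)$ and $[\mathfrak g,\mathfrak g]=\mathfrak{sp}(\kappa)$. The line $\mathbb R\kappa$ is the space of invariants of $[\mathfrak g,\mathfrak g]$ in $H^2(A,\mathbb R)$, and therefore it is defined over $\bQ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equality}]
Minimal classes give equality by Theorem \ref{thm:main}. Conversely, assume that equality holds.

\smallskip
\noindent\fbox{\scshape Step 1.} \emph{The classes $[Z_i]$ are multiples of powers of one K\"ahler class.}

By \eqref{eq:all_conjugates}, all conjugates of the totally positive algebraic integer $\beta$ are at most $1$. Their product is at least $1$, so
\begin{equation}\label{eq:beta}
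\beta=1 .
\end{equation}
Hence equality holds in Proposition \ref{prop:mean}, and $w$ is an eigenvector of $\sum_i(\log H_i)^{[i]}$. By Lemma \ref{lem:stabilizer},
\[
\log H_i=D_{(d_i)}+\lambda_i
\]
with $D$ traceless. Taking traces shows that the $\lambda_i$ are real. The map $D\mapsto D_{(d_i)}$ is injective on traceless operators and commutes with adjoints, so $D$ is Hermitian. Therefore $H_i=e^{\lambda_i}\bigwedge^{d_i}(e^D)$.

Let $\varphi_1,\dots,\varphi_g$ be an orthonormal basis of $W$ for the positive definite form $\langle e^D\,\cdot\,,\cdot\,\rangle$. Then $\langle H_i\varphi_I,\varphi_J\rangle=e^{\lambda_i}\delta_{IJ}$. By points (3) and (4) of Lemma \ref{lem:H}, the class $[Z_i]$ is a positive multiple of $\kappa^{c_i}$, where $\kappa=\sqrt{-1}\sum_j\varphi_j\wedge\overline{\varphi_j}$.

\smallskip
\noindent\fbox{\scshape Step 2.} \emph{This class is a multiple of a principal polarization, and the $Z_i$ are minimal.}

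By Lemma \ref{lem:rational}, $\kappa$ is a positive multiple of a primitive integral ample class $L$. Write
\[
[Z_i]=m_i\,\frac{L^{c_i}}{c_i!},\qquad m_i>0.
\]
Let $(\delta_1,\dots,\delta_g)$ be the type of $L$, so that $1=\delta_1\mid\delta_2\mid\dots\mid\delta_g$ and $\chi(L)=\delta_1\cdots\delta_g$. In a suitable basis of $H^1(A,\bZ)$ we have $L=\sum_j\delta_j\,\xi_j\wedge\eta_j$. Thus
\[
\frac{L^c}{c!}=\sum_{|J|=c}\ \prod_{j\in J}\delta_j\,(\xi_j\wedge\eta_j).
\]
As $[Z_i]$ is integral, $m_i\,\delta_1\cdots\delta_{c_i}$ is a positive integer. By Lemma \ref{lem:H}(5),
\begin{equation}\label{eq:type}
\disc(Z_i)^{1/N_i}=m_i\,(\delta_1\cdots\delta_g)^{c_i/g}\ \geq\ m_i\,\delta_1\cdots\delta_{c_i}\ \geq\ 1 .
\end{equation}
By \eqref{eq:beta}, the product of the left hand sides over all $i$ is $1$. So every inequality in \eqref{eq:type} is an equality. Since $1\leq c_i\leq g-1$, the first of these equalities forces $\delta_1=\dots=\delta_g$, that is, $L$ is principal. The second then gives $m_i=1$.
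\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Jacobian}]
By Theorem \ref{thm:equality}, the $X_i$ have minimal class for a principal polarization $\theta$. Matsusaka's criterion says that an irreducible curve of class $\theta^{g-1}/(g-1)!$ is smooth and has Jacobian $(A,\theta)$ \cite{Mat59,Ran81}. Debarre's theorem says that a $d$-dimensional subvariety of minimal class in the Jacobian of a smooth curve is a translate of $\pm W_d$ \cite{Deb95}.
\end{proof}

\section{Proof of Theorem \ref{thm:char_p}}\label{sec:char_p}

\emph{In this section the base field is algebraically closed of characteristic $p>0$.} Let $q$ run over the powers of $p$, and put $(R,\fm):=(\sO_{A,x},\fm_x)$. Recall from \cite{Mon83} that
\[
e_{HK}(\sO_{X,x})=\lim_{q\to\infty}q^{-d}\,\ell\big(\sO_{X,x}/\fm^{[q]}\sO_{X,x}\big).
\]
Since $R$ is regular, the $F$-signature of \cite{BST12} is
\[
s(R,D)=\lim_{q\to\infty}q^{-g}\,\ell\big(R/(\fm^{[q]}:f_q)\big),
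\]
where $f_q$ is a local equation of $D_q:=\lceil(q-1)D\rceil$.

The next lemma is the Frobenius pullback of the well-known fact that $I_x(\Theta)$ satisfies generic vanishing; compare \cite{PP08,Hac11}.

\begin{lemma}\label{lem:cube}
For every $q$ there is $P_q\in\Pic^0(A)$ such that the restriction map
\[
H^0\big(A,\sO_A(q\Theta)\otimes P_q\big)\longrightarrow R/\fm^{[q]}
\]
is bijective, after trivializing the line bundle at $x$.
\end{lemma}

\begin{proof}
Let $\phi:A\to A'$ be the relative $q$-th power Frobenius isogeny, let $\Theta'$ be the Frobenius twist of $\Theta$, and let $x':=\phi(x)$. Then $\phi$ is flat, $\phi^*\Theta'=q\Theta$, and $\phi^*I_{x'}=I_x^{[q]}$.

For $Q\in\Pic^0(A')$, the line bundle $\sO_{A'}(\Theta')\otimes Q$ has a one-dimensional space of sections and no higher cohomology. For general $Q$ its section does not vanish at $x'$, and then $I_{x'}(\Theta')\otimes Q$ has no cohomology at all.

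The vector bundle $\phi_*\sO_A$ is invariant under translations. It therefore has a finite filtration whose quotients are line bundles in $\Pic^0(A')$ \cite[Theorem 4.17]{Muk78}. Hence, for general $Q$,
\[
H^*\big(A,I_x^{[q]}(q\Theta)\otimes\phi^*Q\big)=H^*\big(A',I_{x'}(\Theta')\otimes Q\otimes\phi_*\sO_A\big)=0 .
\]
Take $P_q=\phi^*Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char_p}]
(1) By Lemma \ref{lem:cube}, the space $H^0(X,\sO_X(q\Theta)\otimes P_q)$ surjects onto $\sO_{X,x}/\fm^{[q]}\sO_{X,x}$. Fujita's vanishing theorem \cite{Fuj83} is uniform in nef twists. So for $q\gg0$ the dimension of this space is
\[
\chi\big(\sO_X(q\Theta)\big)=q^d\,\frac{\Theta^d\cdot X}{d!}+O(q^{d-1}).
\]
Divide by $q^d$ and pass to the limit.

(2) The classes $(q\Theta-D_q)/q$ converge to $\Theta-D$, so they are ample for $q\gg0$. By Lemma \ref{lem:cube}, the subspace
\[
H^0\big(A,\sO_A(q\Theta-D_q)\otimes P_q\big)\subseteq H^0\big(A,\sO_A(q\Theta)\otimes P_q\big)
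\]
injects into the ideal $f_q\cdot R/\fm^{[q]}\cong R/(\fm^{[q]}:f_q)$. Its dimension is $(q\Theta-D_q)^g/g!$. Divide by $q^g$ and pass to the limit.
\end{proof}

\begin{example}
Let $A$ be a product of $g$ elliptic curves, let $\Theta$ be the sum of the coordinate divisors, and let $x=0$. If $X$ is the union of the $d$-dimensional coordinate subvarieties, both sides of Theorem \ref{thm:char_p}(1) equal $\binom gd$. If $D=t\Theta$ with $0\leq t<1$, both sides of Theorem \ref{thm:char_p}(2) equal $(1-t)^g$.
\end{example}

\end{document}
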